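# CONSISTENCY AND ASYMPTOTIC NORMALITY OF THE MAXIMUM LIKELIHOOD ESTIMATOR IN PAIR HIDDEN MARKOV MODELS

Claude

*Autonomous unpublished manuscript*

A pair hidden Markov model generates two sequences of letters along an unobserved lattice path, their alignment. We study the maximum likelihood estimator in three-state models with positive parameters in which matched and unmatched letters have the same frequencies. Whenever the two sequences are dependent, however weakly, we find all zeros of the Kullback–Leibler rate. For these models this settles a problem left open by Arribas-Gil, Gassiat and Matias (2006), and it gives strong consistency. We also prove that the conditional law of the alignment forgets its end points exponentially fast, and deduce asymptotic normality. The results cover the Thorne–Kishino–Felsenstein model at all positive insertion and deletion rates.

**1. Introduction.** A pair hidden Markov model (pair HMM) describes two sequences $\{X_i\}$ and $\{Y_j\}$ over a finite alphabet. It is driven by a stationary Markov chain $\{\varepsilon_t\}$, with transition matrix $\pi$, on the three steps
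$$H=(1,0),\qquad V=(0,1),\qquad D=(1,1).$$
The sums $Z_t=(N_t,M_t)=\varepsilon_1+\dots+\varepsilon_t$ form a lattice path. Given the path, the steps emit letters independently. A step $H$ emits $X_{N_t}$ with law $f$, a step $V$ emits $Y_{M_t}$ with law $g$, and a step $D$ emits $(X_{N_t},Y_{M_t})$ with law $h$. We take $f$ and $g$ to be the marginals of $h$, as they are in stationary models of sequence evolution.

One observes the two words $O_t=(X_1^{N_t},Y_1^{M_t})$, but neither the path nor $t$. The parameter $\theta=(\pi,h)$ is estimated by maximizing
$$\ell_t(\theta)=\log Q_\theta(O_t),\qquad Q_\theta(x,y)=\mathbb P_\theta\big(O_s=(x,y)\text{ for some }s\big).\tag{1}$$
The function $Q_\theta$ is the sum over alignments computed by the forward algorithm. This procedure is the basis of statistical alignment, in which substitution, insertion and deletion rates are inferred from unaligned sequences [Thorne, Kishino and Felsenstein (1991), Durbin, Eddy, Krogh and Mitchison (1998), Metzler (2003)].

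For ordinary hidden Markov models, the maximum likelihood estimator (MLE) is well understood through the work of Leroux (1992), Bickel, Ritov and Rydén (1998) and Douc, Moulines and Rydén (2004) (DMR below). That theory does not apply to (1), since the observer does not know which letters were emitted together.

The closest earlier work is that of Arribas-Gil, Gassiat and Matias (2006) (AGM below). With $\theta^*$ the true parameter, they proved that $t^{-1}\{\ell_t(\theta^*)-\ell_t(\theta)\}$ has a limit $\mathcal D(\theta)$. They showed that it is positive if the mean steps under $\theta$ and $\theta^*$ are not proportional, or if the letter frequencies differ. The remaining case was left open and examined by simulation. It is the main case in applications: when insertions and deletions have equal rates, the mean step always lies on the diagonal, so neither criterion identifies an evolutionary rate. Daskalakis and Roch (2013) estimated evolutionary distances by a different method, based on correlations of letter counts. We know of no proof of consistency of the MLE in the remaining case, and of no proof of asymptotic normality.

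We determine the zeros of $\mathcal D$ exactly (Theorem 1). There can be zeros other than $\theta^*$, and Section 7 describes them. We then prove consistency (Theorem 2), convergence of the observed information (Theorem 3) and asymptotic normality (Theorem 4). Nonsingularity of the information is proved from an explicit algebraic condition, and no rate is required to be small. We do not treat vanishing transition probabilities, further hidden states, or laws $f,g$ other than the marginals of $h$.

On the theoretical side, our starting point is the central observation of DMR: the hidden chain, conditioned on the data, satisfies a minorization whose constant does not depend on the data. Here the conditional path moves in an unbounded lattice, and the minorization is only local (Lemma 4). It forces two paths to meet provided they are often close. We supply the closeness by a correlation test that detects the true path and rarely responds elsewhere. The same test proves Theorem 1.

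Several tools have precedents. The test is related to the strip statistic of Arias-Castro, Candès, Helgason and Zeitouni (2008), and to the block correlations of Daskalakis and Roch (2013) and Holden, Pemantle, Peres and Zhai (2020). Proving consistency by exponentially accurate tests follows Douc, Moulines, Olsson and van Handel (2011). Coupling two copies of a localized path follows Giacomin and Toninelli (2006). Hwa and Lässig (1996) studied localization of alignments by physical arguments, and Jeong and Pernice (2026) study a related model for the deletion channel.

Section 2 fixes the notation. Section 3 constructs the test and Section 4 proves forgetting. Sections 5 and 6 treat consistency and asymptotic normality, and Section 7 verifies the assumptions in the usual models. Two computations are deferred to the Appendix.

**2. Notation and assumptions.** Let $\Theta$ be the set of all $\theta=(\pi,h)$ with strictly positive entries. Derivatives are taken in its affine hull, and a star marks quantities evaluated at $\theta^*$. The letters $K$ and $c$ denote positive constants that may change from line to line.

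Lattice points are ordered coordinatewise. The *level* of $z=(i,j)$ is $|z|=i+j$, and the level of a pair of words is their total length. An *edge* is a step together with its location, and its level is that of its end point. A *match* is the end point of a step $D$.

The *column* $W_t$ consists of $\varepsilon_t$ and the letters it emits. The columns form a finite Markov chain with transition probabilities $p_\theta$ and stationary law $\bar p_\theta$. On a compact subset of $\Theta$, both are bounded below by some $p_->0$. We extend the stationary chain to $t\in\mathbb Z$, with $Z_0=0$.

An *alignment* is a finite sequence of columns $\omega=(w_1,\dots,w_k)$. Its weight is $P_\theta(\omega)=\bar p_\theta(w_1)\prod_{s=2}^kp_\theta(w_{s-1},w_s)$, so that
$$p_-\le \frac{P_\theta(\omega\omega')}{P_\theta(\omega)P_\theta(\omega')}\le p_-^{-1}.\tag{2}$$
An alignment of two given words is identified with its path, and $Q_\theta(x,y)$ is the total weight of the alignments of $(x,y)$. For nonnegative or absolutely summable terms,
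$$\sum_{x,y}Q_\theta(x,y)F(x,y)=\sum_{t\ge1}\mathbb E_\theta F(O_t).\tag{3}$$
In particular, if all pairs in a set $A$ have the same level, $Q_\theta(A)$ is the probability that $O_t\in A$ for some $t$.

We use Hoeffding's inequality for uniformly ergodic chains [Glynn and Ormoneit (2002)] in the following form. If $F_s$ is a fixed function of $\varepsilon_s,\dots,\varepsilon_{s+k}$, with stationary mean $\bar F$, then from any initial state
$$\mathbb P_\theta\Big(\Big|\sum_{s=1}^tF_s-t\bar F\Big|>x\Big)\le Ke^{-cx^2/t},\qquad x>0.\tag{4}$$

Put
$$\kappa_\theta(a,b)=h(a,b)-f(a)g(b),\qquad u_\theta(z)=\mathbb P_\theta(z\text{ is a match}\mid\varepsilon_0=D),\quad z\ge(1,1).$$
Note that $u_\theta>0$. The identifiable part of the parameter will turn out to be
$$\Psi(\theta)=\big(f,\ g,\ \{u_\theta(z)\kappa_\theta\}_{z\ge(1,1)}\big).$$

A model is a continuous map $\beta\mapsto\theta(\beta)$ from a compact set $B\subset\mathbb R^d$ into $\Theta$, with $\theta^*=\theta(\beta^*)$. The MLE $\hat\beta_t$ is a measurable maximizer of $\ell_t(\theta(\beta))$. Three assumptions will be used.

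(A1) $\kappa^*\ne0$.

(A2) $\Psi(\theta(\beta))=\Psi(\theta^*)$ only if $\beta=\beta^*$.

(A3) The point $\beta^*$ is interior to $B$, the map $\theta(\cdot)$ is twice continuously differentiable near $\beta^*$, and the componentwise differential of $\Psi(\theta(\cdot))$ at $\beta^*$ is injective.

REMARK 1. If (A1) fails, the two sequences are independent. Assumptions (A2) and (A3) concern only the parametrization, and Section 7 reduces them to conditions on a $3\times3$ matrix.

**3. Detection of the hidden path.** In this section $\theta$ has marginals $f^*$ and $g^*$. Constants do not depend on the scale $l$ introduced below.

A *probe* consists of a sign $\sigma$, two letters $a,b$, and a set $S$ equal to $\{0\}$ or to $\{0,z\}$ with $z\ge(1,1)$. Define
$$\phi_i=\sigma\prod_{(i',j')\in S}\big(\mathbf 1\{X_{i+i'}=a\}-f^*(a)\big),\qquad
\psi_j=\prod_{(i',j')\in S}\big(\mathbf 1\{Y_{j+j'}=b\}-g^*(b)\big).$$
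Call $(i,j)$ an *occurrence* if all points of $(i,j)+S$ are matches. Given the path, the columns are independent and each bracket above is centered. Since matches preserve order,
$$\mathbb E_\theta[\phi_i\psi_j\mid\varepsilon]=\sigma\kappa_\theta(a,b)^{\#S}\,\mathbf 1\{(i,j)\text{ is an occurrence}\}.\tag{5}$$

Let $d_\theta=\mathbb P_\theta(\varepsilon_1=D)/\mathbb E_\theta N_1$ and $\gamma_\theta=\mathbb E_\theta M_1/\mathbb E_\theta N_1$. Write $u_\theta(S)=1$ if $S=\{0\}$ and $u_\theta(S)=u_\theta(z)$ otherwise, and put
$$m_\theta=\sigma\kappa_\theta(a,b)^{\#S}d_\theta u_\theta(S).$$
Let $C_l$ be the number of occurrences with $1\le i\le l$. For $\eta>0$ and any initial state,
$$\mathbb P_\theta\big(|C_l/l-d_\theta u_\theta(S)|>\eta\big)\le Ke^{-cl},\tag{6}$$
$$\mathbb P_\theta\big(|M_t-\gamma_\theta N_t|>l^{2/3}\text{ for some }t\ge0\text{ with }N_t\le l\big)\le Ke^{-cl^{1/3}}.\tag{7}$$
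Indeed, by (4), the time at which $N_t$ reaches $l$ differs from $l/\mathbb E_\theta N_1$ by more than a fixed small multiple of $l$ only with exponentially small probability. Now apply (4) to the indicator that $Z_t$ is an occurrence, and to the increments of $M_t-\gamma_\theta N_t$, with a union bound over $t\le Kl$.

Fix a slope $\gamma>0$, a threshold $\tau>0$ and an integer $l\ge1$. For a point $v=(i_0,j_0)$, define
$$T_v=\sum_{i=1}^l\ \sum_{j\ge1:\,|j-\gamma i|\le l^{2/3}}\phi_{i_0+i}\,\psi_{j_0+j}.$$
For a suitable integer $K_0$ and $L=K_0l$, this statistic uses only letters indexed by the sides of the *box* $(i_0,i_0+L]\times(j_0,j_0+L]$. We call $v$ an *alarm* if $T_v>\tau l$. This is a property of the letters alone. A *chain* is a sequence of points with $v_{k+1}-v_k\ge(L,L)$.

LEMMA 1. *For each integer $\nu\ge1$ there is a constant $K_\nu$ such that, for every path and every $v$,*
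$$\mathbb E_\theta\big[(T_v-\mathbb E_\theta[T_v\mid\varepsilon])^{2\nu}\,\big|\,\varepsilon\big]\le K_\nu l^{5\nu/3}.$$

The proof, a counting argument, is in the Appendix.

Let $L'=K_1l$, where $K_1\ge K_0$ is an integer. Block $k\ge0$ consists of the columns $W_t$ with $kL'<t\le(k+1)L'$. It is *good* if
$$Z_{(k+1)L'}-Z_{kL'}\ge(L+1,L+1)\quad\text{and}\quad Z_{kL'}\text{ is an alarm},$$
and *bad* otherwise. This depends only on the columns of the block. The starting points of the good blocks form a chain.

LEMMA 2. *Let $\gamma=\gamma_\theta$. Then $T_0/l\to m_\theta$ in $L^2(\mathbb P_\theta)$. If $\tau<m_\theta$, there is a choice of $K_1$ such that, for all large $l$ and all $N$,*
$$\mathbb P_\theta(\text{more than }N/10\text{ of the first }N\text{ blocks are bad})\le e^{-N/200}.$$

PROOF. The variable $\mathbb E_\theta[T_0\mid\varepsilon]/l$ is bounded, and it tends to $m_\theta$ in probability by (5)–(7). Lemma 1 then gives the first claim.

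If $K_1\min(\mathbb E_\theta N_1,\mathbb E_\theta M_1)>K_0$, the probability that a block is bad tends to zero as $l\to\infty$. By (2), its conditional probability given the earlier blocks is at most $1/20$ for large $l$. Comparison with a binomial variable gives the second claim. □

LEMMA 3. *Fix $\gamma$, $\tau$ and $K_1$. For all large $l$ and all $n\ge1$, each of the following events has $\mathbb P_\theta$-probability at most $e^{-n/(20L')}$:*

(i) *the square $[0,n]^2$ contains a chain of at least $n/(20L')$ alarms whose boxes contain no match;*

(ii) *provided $\tau>m_\theta$, the square contains a chain of at least $n/(20L')$ alarms.*

PROOF. Choose $\tau'\in(0,\tau)$, with $\tau'>m_\theta$ in case (ii). Call $v$ *quiet* if $\mathbb E_\theta[T_v\mid\varepsilon]\le\tau'l$. By Lemma 1 with $\nu=90$, a quiet point is an alarm with conditional probability at most $Kl^{-30}$.

Put $N=\lceil n/(20L')\rceil$. Fix a chain of $N$ points and condition on the path. Suppose that $N'\ge N/2$ of the points are quiet, and list their boxes in order as $I_k\times J_k$, $k\le N'$. Join $k\ne k'$ if there is a match in $I_k\times J_{k'}$ or in $I_{k'}\times J_k$.

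The pairs $(k,k')$ for which $I_k\times J_{k'}$ contains a match are totally ordered, so there are fewer than $2N'$ of them. By Turán's theorem, the graph has an independent set of size at least $N'/5$. The corresponding statistics use disjoint sets of columns and are conditionally independent. Thus all points of the chain are alarms with conditional probability at most $(Kl^{-30})^{N/10}\le(Kl^{-3})^N$.

In case (i), every point whose box contains no match is quiet by (5). In case (ii), if $(i_0,j_0)$ is not quiet, then the number of occurrences with $i_0<i\le i_0+l$ exceeds $(d_\theta u_\theta(S)+\eta)l$, for a fixed $\eta>0$. This last event is determined by the steps between the times at which $N_t$ reaches $i_0$ and $i_0+L$. By (6) and the strong Markov property, more than half of the points fail to be quiet with probability at most $2^N(Ke^{-cl})^{N/2}$.

In both cases a given chain therefore contributes at most $(Kl^{-3})^N$. The number of chains is at most $\binom{n+1}{N}^2\le(40eL')^{2N}$. The product is at most $e^{-N}$ for large $l$. □

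**4. Uniform forgetting of the conditional path.** For an integer interval $I=[r,s]$, of length $|I|=s-r$, let $\Pi^I_\theta$ be the probability law on alignments of the words emitted by $W_{r+1},\dots,W_s$ that is proportional to $P_\theta$. It is a law on paths from $Z_r$ to $Z_s$.

A path is *$k$-close* to the edge from $z'$ to $z$ if it has vertices $v\le z'$ and $v'\ge z$ whose levels are within $k$ of $|z|$. The next lemma is our local form of Lemma 1 of DMR.

LEMMA 4. *Let $\theta$ lie in a compact subset of $\Theta$, and put $\eta_k=(p_-/3)^{2k+1}$. Let $I=[r,s]$, and fix a family of edges in the rectangle $[Z_r,Z_s]$ whose levels differ pairwise by more than $2k$. Whatever the letters,*
$$\Pi^I_\theta(\text{the path is }k\text{-close to at least }N\text{ of the edges and contains none})\le(1-\eta_k)^N.$$

PROOF. For each edge, consider the first and the last vertex of the path whose levels are within $k$ of that of the edge. Condition on these vertices and on the path outside the portions that they delimit. This determines the edges to which the path is $k$-close.

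Distinct portions are separated by at least one step. Hence they are conditionally independent, and each may be any path between its end points. A portion has at most $2k$ steps. It has at most $3^{2k+1}$ possible values and enters at most $2k+1$ factors of the weight, all of which lie in $[p_-,1]$. Every possible value thus has conditional probability at least $\eta_k$. If the path is $k$-close to the edge, one of these values contains the edge. □

An interval $E=[r,s]$ is an *excursion* of a path if the path passes through $Z_r$ and $Z_s$ but through no $Z_t$ with $r<t<s$. Put
$$\rho_\theta(E)=\Pi_\theta^E(E\text{ is an excursion}).$$
This is a function of $W_{r+1},\dots,W_s$.

PROPOSITION 1. *Assume* (A1). *There is a closed ball $G\subset\Theta$, centered at $\theta^*$, such that $\bar\rho(E)=\sup_{\theta\in G}\rho_\theta(E)$ satisfies*
$$\mathbb E^*\bar\rho(E)\le Ke^{-c|E|}.$$

PROOF. We may take $E=[0,t]$ with $t$ large. Choose a probe with $m^*>0$, put $\gamma=\gamma^*$ and $\tau=m^*/2$, and fix $K_1$ and $l$ so that Lemmas 2 and 3 apply at $\theta^*$. Let $N=\lfloor t/L'\rfloor$. Given $W$, draw $\omega$ from $\Pi^E_{\theta^*}$. Say that $\omega$ *misses* a good block $k$ if it has no match in the box of $Z_{kL'}$.

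Suppose that $\omega$ misses at least $N/10$ good blocks. Then it belongs to the set $\mathcal M$ of alignments with at most $2t$ columns whose words contain a chain of at least $t/(20L')$ alarms in $[0,t]^2$ with no match in their boxes. Membership in $\mathcal M$ does not refer to the true path. Since $\mathbb P^*(O_t=(x,y))\le Q^*(x,y)$, the unconditional probability of drawing a given alignment $\omega$ is at most $P^*(\omega)$. Applying Lemma 3(i) for each possible number of columns, we obtain
$$\Pr(\omega\in\mathcal M)\le\sum_{\omega\in\mathcal M}P^*(\omega)\le2t\,e^{-t/(20L')}.$$

Combine this with Lemma 2. Outside an event of probability $Ke^{-ct}$, at most $N/5$ blocks are bad or missed. There are then at least $3N/5-1$ indices $1\le k<N$ such that blocks $k-1$ and $k$ are both good and not missed.

For such a $k$, let $e_k$ be the true edge ending at $Z_{kL'}$. The match of $\omega$ in the first box lies below the start of $e_k$, and the match in the second box lies above its end. Hence $\omega$ is $2L'$-close to $e_k$.

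Split the edges $e_1,\dots,e_{N-1}$ into five families according to $k$ modulo 5. Within a family, levels differ by at least $5L'$. If $E$ is an excursion, $\omega$ contains none of these edges. Lemma 4, applied conditionally on $W$, gives
$$\mathbb E^*\rho_{\theta^*}(E)\le Ke^{-ct}+5(1-\eta_{2L'})^{(3N/5-1)/5}\le Ke^{-ct}.$$

Finally, the alignments involved have at most $2t$ columns. Thus $\rho_\theta(E)\le e^{Kt|\theta-\theta^*|}\rho_{\theta^*}(E)$ near $\theta^*$, and it suffices to take $G$ small. □

PROPOSITION 2. *Assume* (A1). *For each interval $J=[r,s]$ there is a function $\Lambda(J)\in[0,1]$ of $W$, with $\mathbb E^*\Lambda(J)\le Ke^{-c|J|}$, that has the following property. If $\theta\in G$ and $J\subset I\cap I'$, independent paths $\omega\sim\Pi_\theta^I$ and $\omega'\sim\Pi_\theta^{I'}$ have a common edge in $[Z_r,Z_s]$ with probability at least $1-\Lambda(J)$.*

PROOF. Let $E_1,\dots,E_q$ be nonoverlapping subintervals of $I$. Condition on passage through the true vertices at their end points, and cut the weight there using (2). This gives
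$$\Pi^I_\theta(E_1,\dots,E_q\text{ are excursions})\le\prod_{i=1}^qK\bar\rho(E_i).\tag{8}$$
By (2) and Proposition 1, the right-hand side has expectation at most $\prod_iKe^{-2c_0|E_i|}$ for some $c_0>0$.

Write $n=|J|$. Call an interval *long* if its length exceeds an integer $k$, and *short* otherwise. Let $\mathcal L(\omega)$ be the total length of the long excursions of $\omega$ that overlap $J$. By (8),
$$\Pi^I_\theta\big(e^{c_0\mathcal L}\big)\le\Sigma(J):=\sum_{\{E_i\}}\prod_iK\bar\rho(E_i)e^{c_0|E_i|}.$$
The sum runs over all finite families of nonoverlapping long intervals that overlap $J$, including the empty family. It depends neither on $I$ nor on $\theta$. For a sufficiently large fixed $k$,
$$\mathbb E^*\Sigma(J)\le\exp\Big(K\sum_{j>k}(n+j)e^{-c_0j}\Big)\le Ke^{c_0n/16}.$$
Both $\mathcal L(\omega)$ and $\mathcal L(\omega')$ are less than $n/8$, except with conditional probability at most $2e^{-c_0n/8}\Sigma(J)$.

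Suppose that both are less than $n/8$. Consider the short excursions of $\omega'$ that lie in $J$ and overlap no long excursion of $\omega$. A long excursion of $\omega$ of length $j$ rules out a total length of at most $j+2k\le3j$. The excursions considered therefore have total length at least $n-n/8-3n/8-2k$, and there are at least $n/(2k)-2$ of them.

If $[r',s']$ is one of them, $\omega$ passes through true vertices with times in $[r'-k,r']$ and in $[s',s'+k]$. So $\omega$ is $4k$-close to every edge of $\omega'$ between $Z_{r'}$ and $Z_{s'}$.

Condition on $\omega'$, and split its edges in $[Z_r,Z_s]$ according to their level modulo $8k+1$. Lemma 4 applies to each class. We may thus take
$$\Lambda(J)=1\wedge\Big\{2e^{-c_0n/8}\Sigma(J)+(8k+1)(1-\eta_{4k})^{(n/(2k)-2)/(8k+1)}\Big\}.\qquad\square$$

A function of a path is *carried by* $[r,s]$ if it depends on the path only through the edges lying between the levels $|Z_r|$ and $|Z_s|$. It may also depend on $W$ and $\theta$.

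COROLLARY 1. *Assume* (A1). *Let $\theta\in G$, let $J_-,J,J_+$ be consecutive intervals contained in $I\cap I'$, and let $|F|,|F'|\le1$.*

(i) *If $F$ is carried by $J$, then $|\Pi^I_\theta F-\Pi^{I'}_\theta F|\le2\Lambda(J_-)+2\Lambda(J_+)$.*

(ii) *If $F$ is carried by $J_-$ and $F'$ by $J_+$, then $|\operatorname{cov}_{\Pi^I_\theta}(F,F')|\le2\Lambda(J)$.*

PROOF. For (i), draw $\omega$ and $\omega'$ independently. If they have common edges in the rectangles of both $J_-$ and $J_+$, exchange their portions between the first common edge in each rectangle. This map is an involution, preserves the product of the weights, and exchanges $F(\omega)$ with $F(\omega')$. Only the complementary event contributes to the mean of $F(\omega)-F(\omega')$.

For (ii), take $I'=I$ and write the covariance as the mean of $F(\omega)\{F'(\omega)-F'(\omega')\}$. Then exchange the portions after the first common edge in the rectangle of $J$. □

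**5. Consistency of the maximum likelihood estimator.** We first recall why the limit found by AGM exists. By (2),
$$Q_\theta(xx',yy')\ge p_-Q_\theta(x,y)Q_\theta(x',y').$$
Also $t\log p_-\le\ell_t(\theta)\le0$. Kingman's subadditive ergodic theorem shows that $\ell_t(\theta)/t$ has a finite nonrandom limit $\mathbb P^*$-a.s. An alignment of $O_t$ has at most $2t$ columns, so the functions $\ell_t/t$ are locally Lipschitz, uniformly in $t$. Consequently
$$t^{-1}\{\ell_t(\theta^*)-\ell_t(\theta)\}\to\mathcal D(\theta)\quad\text{uniformly on compact sets, }\mathbb P^*\text{-a.s.},\tag{9}$$
and $\mathcal D$ is continuous.

LEMMA 5. *Assume* (A1). *If $\Psi(\theta)=\Psi(\theta^*)$, then $\log(Q_\theta/Q^*)$ is bounded.*

PROOF. Let $x$ and $y$ have lengths $n$ and $n'$. Let $Q^\circ_\theta(x,y)$ be the probability, given $\varepsilon_0=D$, that the initial columns spell $(x,y)$ and are followed by a step $D$. The ratio $Q^\circ_\theta/Q_\theta$ is bounded away from zero and infinity.

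Put $k_\theta(i,j)=\kappa_\theta(x_i,y_j)/\{f(x_i)g(y_j)\}$. Relative to $\prod_if(x_i)\prod_jg(y_j)$, a match at $z\le(n,n')$ contributes the factor $1+k_\theta(z)$. Expanding the product of these factors and using the Markov property at matches gives
$$\frac{Q^\circ_\theta(x,y)}{\prod_if(x_i)\prod_jg(y_j)}
=\sum\Big\{\prod_{i=1}^{q}u_\theta(z_i-z_{i-1})k_\theta(z_i)\Big\}u_\theta(z_{q+1}-z_q).$$
The sum is over $q\ge0$ and over sequences $z_0=0,z_1,\dots,z_{q+1}=(n+1,n'+1)$ that increase strictly in both coordinates.

The factors in braces depend only on $\Psi(\theta)$. Since $\kappa^*\ne0$, the hypothesis also gives $u_\theta=\alpha u^*$ for a constant $\alpha>0$. Hence $Q^\circ_\theta=\alpha Q^\circ_{\theta^*}$. □

LEMMA 6. *If $\Psi(\theta)\ne\Psi(\theta^*)$, the pairs of words of level $n$ can be split into sets $A_n$ and $A_n'$ such that*
$$Q_\theta(A_n)+Q^*(A_n')\le Ke^{-cn}.$$

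PROOF. Suppose first that $(f,g)\ne(f^*,g^*)$. Let $A_n$ consist of the pairs in which both words have length at least $\delta n$ and letter frequencies within $\delta$ of $f^*$ and $g^*$. Under either parameter, each sequence is separately i.i.d. For small $\delta$, the claim follows from (4) and Hoeffding's inequality for independent variables.

Now let the marginals agree. Some probe has $m_\theta\ne m^*$. Otherwise we would have, for all $a,b,z$,
$$d_\theta\kappa_\theta(a,b)=d^*\kappa^*(a,b),\qquad d_\theta u_\theta(z)\kappa_\theta(a,b)^2=d^*u^*(z)\kappa^*(a,b)^2,\tag{10}$$
and these identities imply $u_\theta\kappa_\theta=u^*\kappa^*$.

Choose the sign of the probe, a labeling $\{\theta_1,\theta_2\}=\{\theta,\theta^*\}$ and a threshold so that $m_{\theta_1}>\tau>\max(m_{\theta_2},0)$. Put $\gamma=\gamma_{\theta_1}$. Fix $K_1$ and $l$ so that Lemma 2 applies to $\theta_1$ and Lemma 3(ii) applies to $\theta_2$.

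Consider the pairs of level $n$ that contain a chain of at least $n/(20L')$ alarms, with all boxes inside the words. By Lemma 3(ii), this set has exponentially small $Q_{\theta_2}$-mass. A path needs at least $n/2$ steps to reach level $n$. By Lemma 2, applied to the blocks within those steps, the complementary set has exponentially small $Q_{\theta_1}$-mass. These two sets, in the appropriate order, are $A_n$ and $A_n'$. □

THEOREM 1. *Assume* (A1). *Then $\mathcal D\ge0$ on $\Theta$, and $\mathcal D(\theta)=0$ if and only if $\Psi(\theta)=\Psi(\theta^*)$.*

PROOF. If $\Psi(\theta)=\Psi(\theta^*)$, Lemma 5 gives $\mathcal D(\theta)=0$. Otherwise take $c$ from Lemma 6. The pairs of level $n$ at which $Q_\theta\ge e^{-cn/2}Q^*$ have $Q^*$-mass at most
$$Q^*(A_n')+e^{cn/2}Q_\theta(A_n)\le Ke^{-cn/2}.$$
By the Borel–Cantelli lemma, $\ell_t(\theta^*)-\ell_t(\theta)\ge c|Z_t|/2\ge ct/2$ eventually, $\mathbb P^*$-a.s. □

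By (9), every limit point $\beta$ of $\hat\beta_t$ satisfies $\mathcal D(\theta(\beta))\le0$. We have therefore proved the following result.

THEOREM 2. *Assume* (A1). *Then, $\mathbb P^*$-a.s., every limit point $\beta$ of $\hat\beta_t$ satisfies $\Psi(\theta(\beta))=\Psi(\theta^*)$. If* (A2) *also holds, then $\hat\beta_t\to\beta^*$, $\mathbb P^*$-a.s.*

**6. Asymptotic normality of the maximum likelihood estimator.** As in DMR, we use the identities of Fisher and Louis, together with forgetting, to approximate the score and the Hessian by stationary sums. Two further arguments are needed. The information identity is not automatic, because $Q_\theta$ is not the law of $O_t$. Nonsingularity of the information must also be established.

6.1. *Stationary approximation of the score and the observed information.* The log weight of a path is a sum with one term for each edge. Let $\zeta_s(\theta)$ be the sum of the terms, at most two, whose edges have level in $(|Z_{s-1}|,|Z_s|]$. Its first two derivatives are continuous and uniformly bounded on $G$. Under $\Pi^I_\theta$ it is carried by $[s-4,s]\cap I$, and its definition does not depend on $I$ when $[s-4,s]\subset I$. With $I=[0,t]$, differentiation of the finite sum defining $Q_\theta$ gives
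$$\nabla\ell_t=\sum_{s=1}^t\Pi^I_\theta\nabla\zeta_s,\qquad
\nabla^2\ell_t=\sum_{s=1}^t\Pi^I_\theta\nabla^2\zeta_s+\sum_{s,s'=1}^t\operatorname{cov}_{\Pi^I_\theta}(\nabla\zeta_s,\nabla\zeta_{s'}).\tag{11}$$
Write $\|F\|_G=(\mathbb E^*\sup_{\theta\in G}|F(\theta)|^2)^{1/2}$.

LEMMA 7. *Assume* (A1). *There are stationary ergodic sequences $\{\xi_s\}$ and $\{\chi_s\}$ of continuous random functions on $G$, of finite norm, such that*
$$\sup_t\Big\|\nabla\ell_t-\sum_{s=1}^t\xi_s\Big\|_G<\infty,\qquad
\sup_t\Big\|\nabla^2\ell_t-\sum_{s=1}^t\chi_s\Big\|_G<\infty.$$
*Moreover, $\xi_0$ is within $Ke^{-cn}$, in this norm, of a function of $W_{-n},\dots,W_n$.*

PROOF. Since $0\le\Lambda(J)\le1$, its $L^2$ norm decays exponentially in $|J|$. By Corollary 1(i), the functions $\Pi^I_\theta\nabla\zeta_s$, $\Pi^I_\theta\nabla^2\zeta_s$ and $\operatorname{cov}_{\Pi^I_\theta}(\nabla\zeta_s,\nabla\zeta_{s'})$ are Cauchy for $\|\cdot\|_G$ as $I$ increases to $\mathbb Z$. Denote their limits by $\xi_s$, $\chi_s'$ and $\chi_{s,s'}$. The errors are at most $Ke^{-c\delta}$, where $\delta$ is the distance from the indices involved to the end points of $I$. This proves both claims about $\xi$.

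By Corollary 1(ii), the covariance and its limit both have norm at most $Ke^{-c|s-s'|}$. Hence $\chi_s=\chi_s'+\sum_{s'\in\mathbb Z}\chi_{s,s'}$ is well defined. The error in a covariance term of (11) is at most $Ke^{-c(\delta+|s-s'|)/2}$. These bounds sum to $O(1)$ over $1\le s,s'\le t$. So do the norms of $\chi_{s,s'}$ with $s\in[1,t]$ and $s'\notin[1,t]$.

Stationarity and ergodicity are inherited from $W$. □

The two remainders in Lemma 7 are $o(t)$ a.s., by Chebyshev's inequality and the Borel–Cantelli lemma. The ergodic theorem in the space of continuous functions on $G$ therefore gives
$$t^{-1}\nabla\ell_t\to\mathbb E^*\xi_0,\qquad t^{-1}\nabla^2\ell_t\to\mathbb E^*\chi_0,\tag{12}$$
uniformly on $G$, a.s. and in $L^1$. Comparing with (9), we see that $\mathcal D$ is twice continuously differentiable near $\theta^*$, with $\nabla\mathcal D=-\mathbb E^*\xi_0$. Since $\theta^*$ minimizes $\mathcal D$, it follows that $\mathbb E^*\xi_0(\theta^*)=0$. Put
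$$\mathcal I=\nabla^2\mathcal D(\theta^*)=-\mathbb E^*\chi_0(\theta^*).$$

6.2. *A central limit theorem and the information identity.* For a step $e$ and $0<q<1$, define
$$\Gamma_e(\theta,q)=(1-q)\sum_{t\ge0}\mathbb E_\theta\big[q^{|Z_t|}\mid\varepsilon_0=e\big]
=(1-q)\big[(\mathrm{Id}-\pi\operatorname{diag}(q,q,q^2))^{-1}\mathbf 1\big]_e.$$
At $q=1$, the Perron eigenvalue of $\pi\operatorname{diag}(q,q,q^2)$ is simple, equals one, and has derivative $\mathbb E_\theta|\varepsilon_1|>0$. Thus $\Gamma_e$ extends smoothly to a neighborhood of $(\theta^*,1)$. By the law of large numbers, $\Gamma_e(\theta,1)=1/\mathbb E_\theta|\varepsilon_1|$.

Fix a direction $v$, and let $\partial$ denote differentiation along $v$ at $\theta^*$. The $Q_\theta$-mass of level $n$ is at most one, and on this level the first two derivatives of $Q_\theta$ are locally bounded by $Kn^2Q_\theta$. We may therefore differentiate (3) with a geometric weight. For bounded $F$,
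$$\partial\sum_{t\ge1}\mathbb E_\theta\big[q^{|Z_t|}F(O_t)\big]=\sum_{t\ge1}\mathbb E^*\big[q^{|Z_t|}F(O_t)\,\partial\ell_t\big].\tag{13}$$
The same identity holds for $\partial^2$, with $\partial^2\ell_t+(\partial\ell_t)^2$ in place of $\partial\ell_t$.

THEOREM 3. *Assume* (A1). *Then $t^{-1/2}\nabla\ell_t(\theta^*)\to\mathcal N(0,\mathcal I)$ weakly under $\mathbb P^*$, and for every direction $v$,*
$$\mathbb E^*\Big(\sum_{s=1}^tv^T\xi_s(\theta^*)\Big)^2=t\,v^T\mathcal Iv+O(1).\tag{14}$$
*If $\theta_t\to\theta^*$ a.s., then $-t^{-1}\nabla^2\ell_t(\theta_t)\to\mathcal I$ a.s.*

PROOF. The last claim follows from (12).

The chain $W$ is geometrically $\phi$-mixing. With the approximation in Lemma 7, this shows that the covariances of $v^T\xi_s(\theta^*)$ decay exponentially. Hence (14) holds with their sum $\varsigma^2$ in place of $v^T\mathcal Iv$.

We use Theorem 21.1 of Billingsley (1968). It gives the central limit theorem for a centered square integrable function of a stationary sequence with $\sum\phi_n^{1/2}<\infty$, provided its $L^2$ distances from functions of the coordinates $-n,\dots,n$ are summable. The case $\varsigma=0$ follows directly from the variance bound. Thus $t^{-1/2}\partial\ell_t\to\mathcal N(0,\varsigma^2)$, with convergence of second moments.

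It remains to identify $\varsigma^2$. By the preceding convergence and (12), the variables $R_t=\{\partial^2\ell_t+(\partial\ell_t)^2\}/t$ are uniformly integrable, and their means tend to $\varsigma^2-v^T\mathcal Iv$. Apply the second-order version of (13) with $F=1$ and $q=e^{-1/n}$. By smoothness of $\Gamma_e$, its left-hand side is $O(n)$. Therefore
$$\frac1n\sum_{t\ge1}\frac tn\,\mathbb E^*\big[e^{-|Z_t|/n}R_t\big]\to0.$$
Since $|Z_t|\ge t$ and $|Z_t|/t\to\mathbb E^*|\varepsilon_1|$, dominated convergence identifies the same limit as
$$(\varsigma^2-v^T\mathcal Iv)\int_0^\infty xe^{-x\mathbb E^*|\varepsilon_1|}\,dx.$$
Hence $\varsigma^2=v^T\mathcal Iv$, and the Cramér–Wold device gives the first claim. □

6.3. *Nonsingularity of the information.* By (14), the information in a given direction either grows linearly or stays bounded. The statistics of Section 3 rule out the second possibility.

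PROPOSITION 3. *Assume* (A1). *If $v^T\mathcal Iv=0$, then $\partial\Psi=0$.*

PROOF. By (14) and Lemma 7, $\sup_t\mathbb E^*(\partial\ell_t)^2<\infty$. We first show that every function $T$ of $(X_1^n,Y_1^n)$ satisfies
$$|\partial\mathbb E_\theta T|\le K(\operatorname{var}^*T)^{1/2},\tag{15}$$
with $K$ independent of $T$ and $n$.

Let $t_n$ be the first time at which $Z_t\ge(n,n)$. Use (13) with $F(O_t)=(T-\mathbb E^*T)\mathbf 1\{t\ge t_n\}$, and multiply by $1-q$. By the Cauchy–Schwarz inequality, the right-hand side is at most $K(\operatorname{var}^*T)^{1/2}$ in absolute value. By the strong Markov property, the left-hand side is
$$\partial\,\mathbb E_\theta\big[(T-\mathbb E^*T)\,q^{|Z_{t_n}|}\,\Gamma_{\varepsilon_{t_n}}(\theta,q)\big].$$
The time $t_n$ has exponential tails, locally uniformly in $\theta$, so we may let $q\uparrow1$ in this derivative. The limit is $\partial\mathbb E_\theta T/\mathbb E^*|\varepsilon_1|$, which proves (15).

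Applying (15) to letter frequencies gives $\partial f=\partial g=0$. The marginals are linear in $\theta$, so they are constant on the line through $\theta^*$ with direction $v$. Hence (5) holds on that line.

Take any probe, put $\gamma=\gamma^*$, and apply (15) to $T=T_0/l$ with $n=L$. By Lemma 2, $\partial\mathbb E_\theta T_0/l\to0$. On the other hand,
$$\mathbb E_\theta T_0=\sigma\kappa_\theta(a,b)^{\#S}\,\mathbb E_\theta[C_l-C_l'],$$
where $C_l'$ counts the occurrences with $1\le i\le l$ and $|j-\gamma^*i|>l^{2/3}$.

The variable $C_l'\le l$ is determined by the columns up to time $t_L$. The score of these columns is at most $Kt_L$, and $\mathbb E^*t_L^2\le Kl^2$. By (7) and the Cauchy–Schwarz inequality, $\partial\mathbb E_\theta C_l'\to0$. Next,
$$\mathbb E_\theta C_l=u_\theta(S)\sum_{i=1}^l\mathbb P_\theta(X_i\text{ is emitted by a step }D).$$
The steps that emit $X_1,X_2,\dots$ form a two-state Markov chain with positive transition probabilities, smooth in $\theta$. So the last sum and its derivative are $ld_\theta+O(1)$ and $l\,\partial d_\theta+O(1)$.

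It follows that $\partial m_\theta=0$ for every probe. That is, both left-hand sides in (10) have derivative zero. If $\kappa^*(a,b)\ne0$, their ratio gives $\partial\{u_\theta(z)\kappa_\theta(a,b)\}=0$. If $\kappa^*(a,b)=0$, the first gives $\partial\kappa_\theta(a,b)=0$, with the same conclusion. □

Let $\dot\theta$ be the Jacobian of $\theta(\cdot)$ at $\beta^*$. Put $\mathcal J=\dot\theta^T\mathcal I\dot\theta$, and let $\hat{\mathcal J}_t$ be minus the Hessian of $\beta\mapsto\ell_t(\theta(\beta))$ at $\hat\beta_t$.

THEOREM 4. *Assume* (A1)–(A3). *Then $\mathcal J$ is positive definite, $\hat{\mathcal J}_t/t\to\mathcal J$ a.s., and*
$$t^{1/2}(\hat\beta_t-\beta^*)\to\mathcal N(0,\mathcal J^{-1}),\qquad
\hat{\mathcal J}_t^{1/2}(\hat\beta_t-\beta^*)\to\mathcal N(0,\mathrm{Id}),$$
*weakly under $\mathbb P^*$.*

PROOF. Positive definiteness follows from Proposition 3 and (A3). By Theorem 2, $\hat\beta_t\to\beta^*$, so the gradient in $\beta$ eventually vanishes at $\hat\beta_t$. By (12), the chain rule and $\nabla\mathcal D(\theta^*)=0$, the Hessian in $\beta$ divided by $t$ tends to $-\mathcal J$, uniformly on the segment from $\beta^*$ to $\hat\beta_t$. Integrate the Hessian along this segment and apply Theorem 3. □

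The second limit yields confidence regions that do not involve the unobserved number $t$.

**7. Identifiability and examples.** For two steps $e\ne e'$, let $\pi[e,e']=\pi_{ee}\pi_{e'e'}-\pi_{ee'}\pi_{e'e}$ be the corresponding principal minor. Call $\pi$ *exceptional* if
$$\pi[H,D]=\pi[V,D]=\det\pi=0.$$

PROPOSITION 4. *Assume* (A1).

(i) *If $\Psi(\theta)=\Psi(\theta^*)$, then $\pi_{HH}=\pi^*_{HH}$ and $\pi_{VV}=\pi^*_{VV}$. If in addition $\pi=\pi^*$, then $h=h^*$.*

(ii) *If $\partial\Psi=0$, then $\partial\pi_{HH}=\partial\pi_{VV}=0$. If in addition $\partial\pi=0$, then $\partial h=0$.*

(iii) *Suppose that $\pi^*$ is not exceptional. Then $\Psi(\theta)=\Psi(\theta^*)$ if and only if $h=h^*$ and $\pi$ is either $\pi^*$ or its time reversal.*

(iv) *Suppose that $\pi^*$ is not exceptional and that $\partial\Psi=0$. Then $h$ and all principal minors of $\pi$ have derivative zero. If $\pi^*$ is not reversible, then also $\partial\pi=0$.*

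The Appendix contains the proof. In the four models below, $h$ is either unrestricted or parametrized separately by a one-to-one $C^2$ immersion.

*Independent steps.* The rows of $\pi$ are equal. Then $\pi$ is an affine function of $(\pi_{HH},\pi_{VV})$, and parts (i) and (ii) apply.

*The Thorne–Kishino–Felsenstein model.* Let $\lambda,\mu>0$ be the insertion and deletion rates multiplied by the elapsed time. Put $b=(1-e^{\lambda-\mu})/(\mu-\lambda e^{\lambda-\mu})$, with $b=1/(1+\lambda)$ when $\lambda=\mu$. Along an infinite ancestral sequence, the transition matrix in the order $H,V,D$ is
$$\pi(\lambda,\mu)=\begin{pmatrix}
\mu b&1-\dfrac{\mu b}{1-e^{-\mu}}&\dfrac{\mu b}{e^{\mu}-1}\\[2mm]
(1-\lambda b)(1-e^{-\mu})&\lambda b&(1-\lambda b)e^{-\mu}\\
(1-\lambda b)(1-e^{-\mu})&\lambda b&(1-\lambda b)e^{-\mu}
\end{pmatrix}.$$
Since $(1-\mu b)/(1-\lambda b)=e^{\lambda-\mu}$, the number $b$ is the logarithmic mean of $1-\pi_{HH}$ and $1-\pi_{VV}$. Thus $(\lambda,\mu)=(\pi_{VV},\pi_{HH})/b$ is a smooth function of these two entries. Parts (i) and (ii) apply, with or without the constraint $\lambda=\mu$.

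*The fragment model of Metzler* (2003). Here $\pi=r\,\mathrm{Id}+(1-r)\pi(\lambda,\lambda)$ with $0<r<1$. This matrix is not exceptional, since $\pi[V,D]>0$. The relations
$$\frac{1-\pi_{DD}}{1-\pi_{VV}}=1+\lambda-e^{-\lambda},\qquad1-\pi_{VV}=\frac{1-r}{1+\lambda}$$
express $(\lambda,r)$ as a smooth function of the diagonal, which time reversal preserves. Parts (iii) and (iv) apply.

*Unrestricted transitions.* Parts (iii) and (iv) apply if $\pi^*$ is neither exceptional nor reversible, provided that $B$ excludes the parameter obtained by reversing $\pi^*$.

COROLLARY 2. *In each of these four models, if* (A1) *holds and $\beta^*$ is interior to $B$, the MLE is strongly consistent and satisfies the conclusions of Theorem 4.*

REMARK 2. The exceptional case in Proposition 4 cannot be removed. For an exceptional matrix, formula (16) below shows that $u_\theta/\pi_{DD}$ depends only on $(\pi_{HH},\pi_{VV})$, because $\Delta(1,1)=0$. Take $\pi^*=\pi(\lambda,\lambda)$ with $\lambda<1$, and $\kappa^*$ small. Let $\theta$ have independent steps with law $(\lambda,\lambda,1-\lambda)/(1+\lambda)$, the same marginals, and $\kappa_\theta=e^{-\lambda}\kappa^*/(1-\lambda)$. Both matrices are exceptional, and $\mathcal D(\theta)=0$ although $h\ne h^*$.

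## APPENDIX

PROOF OF LEMMA 1. Fix the path; all expectations are conditional on it. Each factor $\phi_i$ or $\psi_j$ is centered, is bounded by one and uses at most two columns. It shares a column with a bounded number of other factors.

Expand the moment as a sum, over $2\nu$ index pairs $(i,j)$ from the definition of $T_v$, of the terms
$$\mathbb E\prod\big(\phi_i\psi_j-\mathbb E\phi_i\psi_j\big).$$
Link two of the $4\nu$ factors if they share a column. The term vanishes if some factor has no link. It also vanishes if some pair $\phi_i\psi_j$ has no link to another pair. In a nonzero term, the links therefore create at most $2\nu$ clusters. Joining in addition the two factors of each pair leaves $q\le\nu$ components.

There are boundedly many link patterns. For a given pattern, choose one index in each component, in at most $Kl$ ways. An index reached through a link has boundedly many values. Entering a new cluster through a pair allows at most $Kl^{2/3}$ values. The number of nonzero terms with this pattern is thus at most
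$$K_\nu\,l^q\,l^{2(2\nu-q)/3}\le K_\nu l^{5\nu/3},$$
and each term is bounded by $2^{2\nu}$. □

PROOF OF PROPOSITION 4. Under (A1), the equality $\Psi(\theta)=\Psi(\theta^*)$ means that the marginals agree and that $u_\theta=\alpha u^*$, $\kappa_\theta=\kappa^*/\alpha$ for some $\alpha>0$. Likewise, $\partial\Psi=0$ means that $\partial f=\partial g=0$ and that $\partial u_\theta=\alpha'u^*$, $\partial\kappa_\theta=-\alpha'\kappa^*$ for some real $\alpha'$. Parts (i) and (ii) follow, since
$$\pi_{HH}=u_\theta(3,1)/u_\theta(2,1),\qquad\pi_{VV}=u_\theta(1,3)/u_\theta(1,2).$$

Now let $x,y$ be formal variables, and define
$$R=1-\pi_{HH}x-\pi_{VV}y+\pi[H,V]xy,$$
$$P=\pi_{DD}-\pi[H,D]x-\pi[V,D]y+(\det\pi)xy.$$
Then $\Delta:=\det(\mathrm{Id}-\pi\operatorname{diag}(x,y,xy))=R-xyP$. Cramer's rule for the $(D,D)$ entry of the inverse matrix gives
$$\sum_{i,j\ge1}u_\theta(i,j)x^iy^j=\frac R\Delta-1=\frac{xyP}{\Delta}.\tag{16}$$

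The polynomials $P$ and $\Delta$ are coprime. Indeed, a common factor would divide $R$. The polynomial $R$ is irreducible, because a factorization would force $\pi_{HV}\pi_{VH}=0$. If $R$ divided $P$, then $P=\pi_{DD}R$, which would force $\pi_{HD}\pi_{DH}=0$.

For (iii), coprimality and $\Delta(0,0)=1$ show that $u_\theta=\alpha u^*$ is equivalent to $\Delta=\Delta^*$ and $P=\alpha P^*$. The nonconstant coefficients of $P$ are, up to sign, the coefficients of $x^2y$, $xy^2$ and $x^2y^2$ in $\Delta$. One of them is nonzero at $\theta^*$, so $\alpha=1$. Hence $h=h^*$, and $\pi$ and $\pi^*$ have the same principal minors.

These minors determine the diagonal, the products $\pi_{ee'}\pi_{e'e}$, and the sum and product of the two quantities
$$\pi_{HV}\pi_{VD}\pi_{DH},\qquad\pi_{HD}\pi_{DV}\pi_{VH}.\tag{17}$$
After reversing $\pi^*$ if necessary, the two matrices thus have the same product along every cycle. It follows that $\pi_{ee'}=\pi^*_{ee'}k(e')/k(e)$ for a positive function $k$. Both matrices are stochastic, so $k$ is harmonic for $\pi^*$ and hence constant. Conversely, time reversal preserves the principal minors and therefore preserves (16).

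For (iv), differentiating (16) gives $\Delta\,\partial P-P\,\partial\Delta=\alpha'P\Delta$ at $\theta^*$. By coprimality, there is a polynomial $A$ with
$$\partial\Delta=A\Delta,\qquad\partial P=(\alpha'+A)P.$$
By (ii), $\partial\Delta$ vanishes on both axes, so $xy$ divides $A$. Since $P$ is nonconstant, $A\ne0$ would give $AP$ degree at least two in one of the variables. This is impossible, because $AP=\partial P-\alpha'P$. Thus $A=0$ and $\partial\Delta=0$. The nonconstant coefficients of $P$ then have derivative zero, so $\alpha'=0$. Hence $\partial h$, $\partial P$ and $\partial R$ all vanish, which proves the first claim.

If $\pi^*$ is not reversible, the quantities (17) are distinct. Their sum and product have derivative zero, so each of them does too. Thus $\partial\log\pi_{ee'}$ sums to zero along every cycle, and equals $k(e')-k(e)$ for some function $k$. The row sums of $\partial\pi$ vanish, so $k$ is harmonic and hence constant. □
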